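\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\DG}{\operatorname{DG}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\tl}{\operatorname{tail}}

\title[Higher rank graphs from digraphs and cube complexes]{Higher rank graphs from digraphs and cube complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that every $k$-dimensional digraph in the sense of Larsen and Vdovina generates a $k$-graph. The proof has one lemma: moving the first edge of a given colour to the front of a path respects the defining relations. It needs no normal form, no confluence theorem and no presentation of the symmetric group. We also obtain the $k$-dimensional digraph of a cube complex covered by a product of $k$ trees, by one argument for all $k$ and any number of vertices.
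\end{abstract}

\maketitle

\section{Introduction}

Higher rank graphs were introduced by Kumjian and Pask \cite{KP} as combinatorial models for the $C^*$-algebras of Robertson and Steger \cite{RS}. A higher rank graph, or $k$-graph, is a category graded by $\N^k$ in which each splitting of the degree of an arrow comes from exactly one factorisation of that arrow. In practice it is specified by coloured edges and rules for interchanging edges of different colours, and the factorisation property has to be proved. The purpose of this note is to do so with as little work as possible.

We use the formulation of Larsen and Vdovina \cite[Definition 1.1]{LV}. Their vertex and edge sets are finite; it costs nothing to allow countable ones.

\begin{definition}\label{def:digraph}
Let $k\geq 2$. A \emph{$k$-dimensional digraph} $\DG=(V,E,o,t,k,\phi)$ consists of a directed graph $(V,E,o,t)$, a partition $E=E_1\sqcup\dots\sqcup E_k$ of its edges into \emph{colours}, and a map $\phi:Y\to Y$, where $Y$ is the set of paths $xy$ made of two edges of different colours. We write $xy\sim y'x'$ for $\phi(xy)=y'x'$, and require the following.
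\begin{enumerate}
\item[(F1)] We have $\phi^2=1$. If $xy\sim y'x'$, then the two paths have the same origin and the same terminus, $x'$ has the colour of $x$, and $y'$ has the colour of $y$.
\item[(F2)] If $xyz$ is a path whose three edges have distinct colours, and
\begin{align*}
xy&\sim y^1x^1, & x^1z&\sim z^1x^2, & y^1z^1&\sim z^2y^2,\\
yz&\sim z_1y_1, & xz_1&\sim z_2x_1, & x_1y_1&\sim y_2x_2,
\end{align*}
then $x^2=x_2$, $y^2=y_2$ and $z^2=z_2$.
\end{enumerate}
\end{definition}

The main theorem of \cite{LV}, stated there as Theorems 1.2 and 3.1, says that these two conditions suffice.

\begin{theorem}\label{thm:intro1}(Cf. Theorem~\ref{thm:category})
Every $k$-dimensional digraph $\DG$ generates a $k$-graph $\Lambda_{\DG}$ whose objects are the vertices of $\DG$ and whose arrows of degree $e_i$ are the edges in $E_i$.
\end{theorem}

Its companion \cite[Theorems 1.3 and 3.3]{LV} supplies the examples.

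\begin{theorem}\label{thm:intro2}(Cf. Theorem~\ref{thm:complex})
The vertices and oriented edges of a $k$-cube complex, coloured by direction, form a $k$-dimensional digraph.
\end{theorem}

Theorem~\ref{thm:intro1} has several earlier proofs. The case $k=2$ is in \cite[Section 6]{KP}. The general case goes back to Fowler and Sims \cite[Theorem 2.1]{FS}, who work with product systems in tensor groupoids and put the colours in a preferred order. Hazlewood, Raeburn, Sims and Webster \cite[Theorem 4.4]{HRSW} take the arrows to be $k$-dimensional boxes of edges, and show by induction that each path fills out to a unique box. The proof in \cite{LV} forms a quotient of the path category, sorts the colours, and then separates cases by the number of colours present.

Two shorter routes are available if one imports a general theorem. In the first, one extends $\phi$ by the identity to pairs of edges of equal colour and checks the braid relation for all patterns of colours. The Coxeter presentation of $S_n$ then gives an action on paths of length $n$, and it remains to show that the stabiliser of a sequence of colours fixes each path with that sequence. For this circle of ideas see \cite{Y} and \cite[Section 5]{BV}. In the second, one orients $\phi$ so that it sorts the colours, checks termination and local confluence, and applies Newman's lemma \cite{N}; see \cite{DeG} for such quadratic rewriting systems. One must then transfer uniqueness from the sorted order of colours to the other orders.

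All these arguments keep track of a rearrangement of the whole path. Our simplification is to follow a single edge. We move the first edge of colour $i$ to the front, and call the new first edge the \emph{head} and the rest the \emph{tail}. An application of $\phi$ to the original path occurs after that edge, at it, or before it. In each case the head is unchanged, and the tail changes by at most one application of $\phi$. The first two cases are immediate and the third is (F2) as written. This is unique factorisation for first factors of degree $e_i$, and the general case follows by removing one edge at a time. No external result is used.

The device has precedents. For one vertex and one loop of each colour, taking the tail means deleting the first occurrence of a letter. Deletion operators of this kind are a standard way to prove that free partially commutative monoids are cancellative, see Mazurkiewicz \cite{M}. Studying a monoid through division by one generator at a time is familiar from Garside \cite{G}. The induction in \cite[Proposition 4.7]{HRSW} also uses (F2) to pass one edge across a square. What we contribute is the observation that, once the head is recorded along with the tail, the deletion argument proves the entire theorem.

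Section~\ref{sec:prelim} fixes conventions. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:category}, together with the uniqueness of $\Lambda_{\DG}$, and Theorem~\ref{thm:intro2} is proved in Section~\ref{sec:complex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Directed graphs and categories}
A \emph{path} in a directed graph $(V,E,o,t)$ is either a vertex, regarded as a path of length zero, or a sequence $x_1\cdots x_n$ of edges with $t(x_s)=o(x_{s+1})$ for $1\le s<n$. Paths form a category under concatenation. In every category we write products in the order of travel, so that $\mu\nu$ means $\mu$ followed by $\nu$. This is the arrow $\nu\circ\mu$ of \cite{KP,LV}.

\subsection{Higher rank graphs}
Let $e_1,\dots,e_k$ be the standard generators of $\N^k$, and put $|m|=m_1+\dots+m_k$ for $m\in\N^k$. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ having the \emph{factorisation property}: if $d(\lambda)=m+n$, there is exactly one pair $(\mu,\nu)$ with
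\[
\lambda=\mu\nu,\qquad d(\mu)=m,\qquad d(\nu)=n.
\]
Since $\N^k$ is commutative, this property does not depend on the order in which products are written. It forces every arrow of degree $0$ to be an identity. A $k$-graph is \emph{row-finite} if only finitely many arrows of each degree end at each vertex.

\subsection{Complexes covered by products of trees}\label{subsec:complex}
Let $Z=T_1\times\dots\times T_k$ be a product of regular trees of finite valency, with the product cell structure. An edge of $Z$ changes exactly one coordinate, and it has \emph{colour} $i$ if that coordinate is the $i$th. A \emph{$k$-cube complex} is a CW complex $\X$ with universal cover $Z$. As in \cite{LV}, it is understood that the edges of $\X$ inherit their colours from $Z$, that is, the deck transformations preserve colours; see Remark~\ref{rem:colours}.

We need two standard facts about the universal cover \cite[Section 1.3]{H}. An edge path in $\X$ has a unique lift starting at any given lift of its origin, and any two lifts of the path differ by a deck transformation.

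\section{Construction of $k$-graphs from $k$-dimensional digraphs}\label{sec:category}

Fix a $k$-dimensional digraph $\DG$. A \emph{flip} replaces a path $a\,xy\,b$ by $a\,\phi(xy)\,b$, where $xy\in Y$ and $a,b$ are paths. Write $p\equiv q$ if $q$ is obtained from $p$ by a finite, possibly empty, sequence of flips. Since $\phi^2=1$, this is an equivalence relation. It preserves origin and terminus and is compatible with concatenation. The classes $[p]$ therefore form a countable category $\Lambda_{\DG}$ with object set $V$ and product $[p][q]=[pq]$.

Flips preserve the number of edges of each colour, so these $k$ numbers define a functor $d:\Lambda_{\DG}\to\N^k$. A path of length at most one admits no flip. Hence the arrows of degree $0$ are the identities, and we may identify the arrows of degree $e_i$ with the edges in $E_i$.

\begin{theorem}\label{thm:category}
The functor $d$ has the factorisation property, so $(\Lambda_{\DG},d)$ is a $k$-graph.
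\end{theorem}

The proof uses one operation. Let $p$ be a path containing an edge of colour $i$. As long as the first edge of colour $i$ is not at the front of the path, flip it with the edge just before it, which necessarily has another colour. We call this \emph{pulling} colour $i$. Denote the first edge of the resulting path by $\hd_i(p)\in E_i$ and the rest by $\tl_i(p)$. Then
\begin{equation}\label{eq:pull}
p\equiv\hd_i(p)\,\tl_i(p),
\end{equation}
and, as there is nothing to pull when the path already begins with colour $i$,
\begin{equation}\label{eq:front}
\hd_i(zb)=z,\qquad \tl_i(zb)=b\qquad\text{for } z\in E_i.
\end{equation}

\begin{lemma}\label{lem:pull}
If $p$ contains an edge of colour $i$ and $p\equiv q$, then $\hd_i(p)=\hd_i(q)$ and $\tl_i(p)\equiv\tl_i(q)$.
\end{lemma}

\begin{proof}
It is enough to treat one flip, say $p=a\,xy\,b$ and $q=a\,y^1x^1\,b$ with $xy\sim y^1x^1$. Consider the first edge of colour $i$ in $p$.

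\smallskip
\noindent\emph{Case 1: it lies in $a$.} In both paths, pulling changes $a$ into the same path $za'$, with $z\in E_i$, and changes nothing else. Both heads are $z$, and the tails $a'xyb$ and $a'y^1x^1b$ differ by a flip.

\smallskip
\noindent\emph{Case 2: it is $x$ or $y$.} Since $\phi^2=1$, we may interchange $p$ and $q$ if necessary and assume that it is $y$. The first step of pulling in $p$ then produces $q$, so the heads are equal and so are the tails.

\smallskip
\noindent\emph{Case 3: it lies in $b$.} In both paths, pulling begins by changing $b$ into the same path $zb'$, with $z\in E_i$. The edges $x,y,z$ have distinct colours. In the notation of (F2), the next two steps are
\begin{align*}
a\,xyz\,b'&\longmapsto a\,xz_1y_1\,b'\longmapsto a\,z_2x_1y_1\,b',\\
a\,y^1x^1z\,b'&\longmapsto a\,y^1z^1x^2\,b'\longmapsto a\,z^2y^2x^2\,b'.
\end{align*}
By (F2) we have $z_2=z^2$ and $x_1y_1\sim y^2x^2$. So the two paths now differ by a flip located after their first edge of colour $i$, and Case 1 applies to the rest of the pulling.
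\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
Every arrow $\lambda=[p]$ with $d(\lambda)_i>0$ can be written in exactly one way as
\begin{equation}\label{eq:one edge}
\lambda=z\lambda'\qquad\text{with } z\in E_i,\ \lambda'\in\Lambda_{\DG}.
\end{equation}
Indeed, existence is \eqref{eq:pull}. If $p\equiv zb$ with $z\in E_i$, then Lemma~\ref{lem:pull} and \eqref{eq:front} give $z=\hd_i(p)$ and $[b]=[\tl_i(p)]$, which is uniqueness.

Now let $d(\lambda)=m+n$, and argue by induction on $|m|$. If $m=0$, the first factor must be an identity and the claim is clear. Otherwise choose $i$ with $m_i>0$ and write $\lambda=z\lambda'$ as in \eqref{eq:one edge}. By induction there is a unique factorisation $\lambda'=\mu'\nu$ with degrees $m-e_i$ and $n$. Then $\lambda=(z\mu')\nu$ is a factorisation with degrees $m$ and $n$.

Suppose that $\lambda=\mu_1\nu_1$ is another. Write $\mu_1=z_1\mu_1'$ with $z_1\in E_i$, so that $\lambda=z_1(\mu_1'\nu_1)$. Uniqueness in \eqref{eq:one edge} gives $z_1=z$ and $\mu_1'\nu_1=\lambda'$. Hence $\mu_1'=\mu'$ and $\nu_1=\nu$, and so $\mu_1=z\mu'$.
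\end{proof}

This completes the proof of Theorem~\ref{thm:intro1}. The $k$-graph is also unique, as was known from \cite{FS} and \cite[Theorem 4.5]{HRSW}.

\begin{corollary}\label{cor:unique}
Let $\Gamma$ be a $k$-graph with object set $V$ whose arrows of degree $e_i$ are the edges in $E_i$, with their given origins and termini. Suppose that $xy=y'x'$ in $\Gamma$ whenever $xy\sim y'x'$. Then $\Gamma\cong\Lambda_{\DG}$ by an isomorphism fixing all vertices and edges.
\end{corollary}

\begin{proof}
Multiplying out paths in $\Gamma$ defines a degree preserving functor $\Lambda_{\DG}\to\Gamma$. Given $n\in\N^k$, fix a sequence of colours in which each $i$ occurs $n_i$ times. By repeated factorisation, in either $k$-graph every arrow of degree $n$ is the product of exactly one path with that sequence of colours. So the functor is bijective in every degree.
\end{proof}

\begin{example}
The proof also computes factorisations. The $2$-dimensional digraph of \cite[Example 3.8]{LV} has one vertex, loops $a_1,\dots,a_4$ of colour $1$ and loops $b_1,\dots,b_4$ of colour $2$. Among its relations are $a_1b_1\sim b_4a_3$ and $a_1b_4\sim b_2a_2$. Pulling colour $2$ in $p=a_1a_1b_1b_2$ gives
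\[
a_1a_1b_1b_2\longmapsto a_1b_4a_3b_2\longmapsto b_2a_2a_3b_2.
\]
Thus $\hd_2(p)=b_2$ and $\tl_2(p)=a_2a_3b_2$. The tail already begins with colour $1$, so the factorisation of $[p]$ into two arrows of degree $(1,1)$ is $[b_2a_2][a_3b_2]$.
\end{example}

\section{Construction of $k$-dimensional digraphs from $k$-cube complexes}\label{sec:complex}

The conditions (F1) and (F2) are evident in a product of trees, and we verify them for a $k$-cube complex by lifting paths.

\begin{theorem}\label{thm:complex}
Let $\X$ be a $k$-cube complex, $k\geq2$. There is a $k$-dimensional digraph $\DG(\X)$ with the same vertices as $\X$, in which each geometric edge of $\X$ contributes two oppositely oriented edges of its own colour. The map $\phi$ exchanges the two routes between opposite corners of a square. If $\X$ is finite, so is $\DG(\X)$.
\end{theorem}

\begin{proof}
The statement prescribes the coloured directed graph, so we only need to define $\phi$ and check (F1) and (F2).

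Consider a path in $Z$ from $u=(u_1,\dots,u_k)$ to $w=(w_1,\dots,w_k)$ in which no colour is repeated. Its edge of colour $i$, if there is one, must change the $i$th coordinate from $u_i$ to $w_i$. These changes can be made in any order, and an edge of a tree is determined by its ends. Therefore:
\begin{enumerate}
\item[$(*)$] for each ordering of the colours of this path, there is exactly one path from $u$ to $w$ with that sequence of colours.
\end{enumerate}

Given $xy\in Y$, lift it to $Z$, take the path with the same ends and the opposite order of colours, and let $\phi(xy)$ be its projection to $\X$. Any two lifts differ by a colour preserving deck transformation, so by $(*)$ the result does not depend on the lift. It has the ends and colours required in (F1), and repeating the construction returns $xy$.

For (F2), lift $xyz$ to a path from $u$ to $w$. By the definition of $\phi$, a flip of a path having a lift from $u$ to $w$ again has such a lift. So $z^2y^2x^2$ and $z_2y_2x_2$ both lift to paths from $u$ to $w$, with the same sequence of colours. These lifts are equal by $(*)$, and hence so are their projections.
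\end{proof}

Combining the two theorems recovers \cite[Corollary 3.4]{LV}.

\begin{corollary}
For every $k$-cube complex $\X$ with $k\geq 2$, the category $\Lambda_{\DG(\X)}$ is a row-finite $k$-graph. Its vertices are those of $\X$, and its arrows of degree $e_i$ are the oriented edges of $\X$ of colour $i$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:complex} and~\ref{thm:category}. The number of edges of colour $i$ ending at a vertex is the valency of $T_i$. Hence only finitely many paths of a given length end there, which gives row-finiteness.
\end{proof}

\begin{remark}\label{rem:colours}
The convention on deck transformations in Subsection~\ref{subsec:complex} is what gives meaning to the colour of an edge of $\X$. For instance, one square with boundary word $aabb$ forms a Klein bottle covered by the square tiling of the plane, and the edge $a$ has both horizontal and vertical lifts. The convention holds for every quotient of $Z$ by a freely acting subgroup of $\operatorname{Aut}(T_1)\times\dots\times\operatorname{Aut}(T_k)$. If colours were not required to record directions, the existence of a $k$-dimensional digraph on the oriented edges of $\X$ would be trivial, since giving every edge colour $1$ makes $Y$ empty.
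\end{remark}

\end{document}
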